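# Finding Relevant Points for Nearest-Neighbor Classification Requires Cubic Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The *border points*, or *relevant points*, of a labeled training set $P\subset\mathbb R^d$ are those whose Voronoi cells meet a cell of another class. All other points can be discarded without changing the nearest-neighbor classifier. If $k$ of the $n$ training points are border points, they can be found in $O(n\log k)$ time in the plane, and in $O(nk^2)$ time in any fixed dimension by the algorithm of Eppstein as improved by Flores-Velazco.

We prove that the bound $O(nk^2)$ is optimal, assuming the $\forall\forall\exists$-Orthogonal Vectors hypothesis for vectors of logarithmic length. For every $\varepsilon>0$ there is a fixed dimension in which no $O(nk^{2-\varepsilon})$-time algorithm exists, even for two classes. Unbalanced forms of the hypothesis give the same conclusion when $k$ is any fixed power of $n$. For listing the walls of the decision boundary, a cubic lower bound follows from the Strong Exponential Time Hypothesis. We also show that an $O(n\log k)$-time algorithm in $\mathbb R^3$ would solve all-pairs shortest paths in nearly quadratic time.

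## 1 Introduction

A *training set* is a set $P$ of $n$ points of $\mathbb R^d$, each labeled with a *class*. The *nearest-neighbor classifier* [10] gives a query point the class of the training point closest to it. Its storage and query time grow with $n$, so one wants to remove as many training points as possible beforehand. A *boundary preserving* algorithm does this without changing the answer to any query.

Say that two points of $P$ *touch* if some query point is equidistant from both and no point of $P$ is closer to it. They *share a wall* if the query can be chosen so that all other points of $P$ are strictly farther. A *border point* is a point that touches a point of another class, and $k$ denotes the number of border points. Some authors use walls in this definition. Our results hold either way, because the pairs that matter in our constructions either share a wall or do not touch.

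The border points define the same classifier as $P$, and in general position they form a smallest subset that does so [17]. Flores-Velazco [12] showed how to find them in $O(nk^2)$ time for every fixed $d$. This leaves two questions. The $k$ extreme points of a point set can be found in $O(nk)$ time [9], so is the second factor of $k$ necessary? And does the planar $O(n\log k)$ bound [4] extend at least to three dimensions?

In this paper we give conditional answers to both.

1. The second factor of $k$ is necessary. No $O(nk^{2-\varepsilon})$ bound holds in all fixed dimensions (Theorem 6). This is so even for two classes and rational coordinates of $O(\log n)$ bits.
2. In $\mathbb R^3$, finding the border points of $O(N^2)$ points is as hard, up to logarithmic factors, as all-pairs shortest paths (APSP) on $N$ vertices (Theorem 9).

The first result matches the upper bound. We do not prove an upper bound matching the second.

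### 1.1 Previous Work

Bremner et al. [4] gave the planar algorithm. For fixed $d$, Clarkson [9] obtained $O(\min(n^3,kn^2\log n))$ time, Eppstein [11] obtained $O(n^2+nk^2)$, and Flores-Velazco [12] removed the $n^2$ term. The last two algorithms invert the training set around each border point and compute extreme points. With Chan's algorithm [7] for that step, the running time becomes
$$\tilde O\!\left(nk+k\,(nk)^{1-\frac1{\lfloor d/2\rfloor+1}}\right),$$
where $\tilde O$ hides logarithmic factors. The saving over $nk^2$ vanishes as $d$ grows. We know of no previous superquadratic lower bound, conditional or not.

Our hypotheses concern three sets $A,B,C\subseteq\{0,1\}^m$. Call a pair $(a,b)\in A\times B$ *covered* if some $c\in C$ satisfies $a\wedge b\wedge c=0$, where $\wedge$ is the bitwise AND. The problem *3-OV* asks whether some pair is covered. The problem *$\forall\forall\exists$-OV* asks whether every pair is covered. Throughout, algorithms run on a word RAM and may be randomized with bounded error.

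The Strong Exponential Time Hypothesis (SETH) implies that for every $\varepsilon>0$ there is a $\lambda$ such that 3-OV, on sets of size $N$ with $m\le\lambda\log N$, has no $O(N^{3-\varepsilon})$-time algorithm [14, 19]. Bringmann and Chaudhury [5] introduced the hypothesis that $\forall\forall\exists$-OV has no $N^{3-\varepsilon}m^{O(1)}$-time algorithm. For fixed dimension we use the following version, with a parameter $0<\alpha\le1$.

**Hypothesis $H_\alpha$.** *For every $\varepsilon>0$ there is a $\lambda$ such that $\forall\forall\exists$-OV with $|A|\le N$, $|B|,|C|\le N^\alpha$ and $m\le\lambda\log N$ cannot be solved in $O(N^{1+2\alpha-\varepsilon})$ time.*

Thus $H_1$ strengthens the hypothesis of [5] by restricting to vectors of logarithmic length, as in the usual statement of the Hitting Set conjecture [1]. If $H_\alpha$ fails, exhaustive search can be beaten by an exponential factor on sentences $\forall x\,\exists y\,\varphi(x,y)$, where $\varphi$ is a CNF formula with linearly many clauses and an $\alpha/(1+2\alpha)$ fraction of the variables is existential. To see this, split the variables in the ratio $1:\alpha:\alpha$, with the existential ones last, and map each partial assignment to the set of clauses that it leaves unsatisfied.

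Quadratic lower bounds for proximity problems are known under SETH. Williams [20] proved them in dimension $(\log\log n)^{O(1)}$, and Chen [8] in dimension $2^{O(\log^* n)}$. Saha, Xu and Ye [18] reached every superconstant dimension by using algebraic number theory.

Several of our ingredients come from earlier work. Lemmas 1 and 2 are a dimension reduction of the kind just cited, which we do not claim as new and prove in the form that we need. They use the number fields behind the codes of Guruswami [13], and Chen's Chinese remaindering. The passage from halfspaces to training points is the inversion of [11]. The three-dimensional construction was suggested by the 4-polytopes with $\Omega(n^{3/2})$ non-simplicial facets of Nevo, Santos and Wilson [16].

## 2 Our Approach

Given $A$, $B$ and $C$, we build a training set with a red point $r_a$ for each $a\in A$, a blue point $p_b$ for each $b\in B$, and slightly more than $|C|$ other red points. The points $r_a$ and $p_b$ touch exactly when $(a,b)$ is not covered. Algorithm 1 summarizes the reduction.

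> **Algorithm 1.** Solving $\forall\forall\exists$-OV by finding border points.
>
> **Input:** Sets $A,B,C\subseteq\{0,1\}^m$.
> **Output:** Whether every pair of $A\times B$ is covered.
>
> 1. Cut every vector into $\ell$ blocks of $w$ bits, and encode blocks as integers (Lemma 2).
> 2. Write a system of linear inequalities in $O(\ell^2)$ variables (Lemma 3).
> 3. Turn the inequalities into a training set $P$ (Lemma 4).
> 4. Find the border points of $P$, and answer yes if none of them is a point $r_a$.

The difficulty is that distances involve two points at a time, while coverage involves three vectors. We let the query point combine $a$ with $b$. A small set of inequalities, shared by all pairs, acts as a lookup table. It forces any query at which $r_a$ touches $p_b$ to carry an encoding of $a\wedge b$ in its coordinates. Each $c\in C$ then cuts away the queries whose encoded vector is orthogonal to $c$. Because the table is shared, no auxiliary points are needed for the individual vectors of $A$, and this keeps $k$ small.

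The proof has the following steps.

- Orthogonality of vectors of logarithmic length can be read from an integer inner product in fixed dimension that takes few values (Lemmas 1 and 2).
- One linear system tests every pair $(a,b)$, after adding one inequality for $a$ and one for $b$ (Lemma 3).
- A two-class training set with one more dimension simulates this system (Lemma 4).
- In $\mathbb R^3$, a separate construction makes $O(N^2)$ points test $N^3$ equations (Lemma 5).

Theorems 6 to 9 follow from these lemmas.

An *$(\ell,w)$-code of size $M$* is a map $\phi:\{0,1\}^w\to\{0,\dots,M-1\}$ together with a set $Z\subseteq\{0,\dots,\ell M^2\}$ having the following property. For all vectors $u,v$ made of blocks $u_1,\dots,u_\ell$ and $v_1,\dots,v_\ell$ in $\{0,1\}^w$,
$$u\wedge v=0\iff \sum_{i=1}^{\ell}\phi(u_i)\phi(v_i)\in Z .$$

We use two classical theorems to show that small codes exist.

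- *The Golod–Shafarevich criterion with prescribed splitting* [15, Chapter X]. Let $S$ be a finite set of places of a number field that contains the archimedean places. If the $S$-class group has 2-rank at least $2+2\sqrt{|S|+1}$, then the maximal unramified pro-2 extension in which all places of $S$ split completely is infinite.
- *Banaszczyk's transference theorem* [3]. The covering radius of a lattice in $\mathbb R^\nu$, times the length of a shortest nonzero vector of its dual, is at most $\nu$.

**Lemma 1.** *There is an absolute constant $\kappa\in\mathbb N$ such that for all $\ell\ge41$ and $w\ge1$ there is an $(\ell,w)$-code of size at most $\ell^{\kappa w}$.*

**Proof.** Choose a prime $p$ with $\ell<p\le2\ell$. There are thirteen primes up to 41. After omitting at most one of them, their product $m_0$ is a quadratic residue modulo $p$. Then $p$ splits in $\mathbb Q(\sqrt{m_0})$. Let $S$ consist of the two real places of this field and the two primes above $p$. By genus theory the class group has 2-rank at least $12-2=10$. So the $S$-class group has 2-rank at least $8>2+2\sqrt5$, and the criterion applies.

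An infinite pro-2 group has quotients of every order $2^j$. Hence there is a totally real field of degree $\nu$, with $w\le\nu\le2w$, in which $p$ splits into distinct primes $\mathfrak p_1,\dots,\mathfrak p_\nu$. The field is unramified over $\mathbb Q(\sqrt{m_0})$, so its discriminant is $\rho^\nu$ with $\rho\le2\sqrt{m_0}$. In particular $\rho$ is bounded by an absolute constant.

View its ring of integers $\mathcal O$ as a lattice in $\mathbb R^\nu$ through the real embeddings. The dual lattice is the inverse different. Its nonzero elements have field norm at least $\rho^{-\nu}$ in absolute value, and hence length at least $\sqrt\nu/\rho$ by the AM–GM inequality. By transference, every coset of $p\mathcal O$ contains an element of length at most $p\rho\sqrt\nu$. For each $\sigma\in\{0,1\}^w$, choose an element $\omega(\sigma)\in\mathcal O$ of at most this length that is congruent modulo $\mathfrak p_j$ to the $j$-th bit of $\sigma$, for every $j\le w$.

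Put $\Sigma(u,v)=\sum_i\omega(u_i)\omega(v_i)$. Modulo $\mathfrak p_j$, this counts the blocks in which both $u$ and $v$ have a one in position $j$. The count is at most $\ell<p$. So $\Sigma(u,v)$ determines whether $u\wedge v=0$.

Now consider a difference $\Delta=\Sigma(u,v)-\Sigma(u',v')$. In each embedding, $|\Delta|$ is at most half the sum of the squares of the $4\ell$ elements involved. The average of $|\Delta|$ over the embeddings is therefore at most $2\ell p^2\rho^2$. By AM–GM, the field norm of $\Delta$ is at most $(2\ell p^2\rho^2)^\nu$ in absolute value.

Let $M=p^e$ be the least power of $p$ above this bound, so that $M\le\ell^{\kappa w}$ for an absolute $\kappa$. Let $\phi(\sigma)\in\{0,\dots,M-1\}$ be the image of $\omega(\sigma)$ in $\mathcal O/\mathfrak p_1^e\cong\mathbb Z/M\mathbb Z$. If $\sum_i\phi(u_i)\phi(v_i)=\sum_i\phi(u'_i)\phi(v'_i)$, then $\Delta\in\mathfrak p_1^e$. Its field norm is then divisible by $M$, which forces $\Delta=0$. Thus the integer sum also determines whether $u\wedge v=0$. Let $Z$ be the set of its values on the pairs with $u\wedge v=0$. ∎

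The reduction does not have to construct a number field. It is enough to search for a very short code and extend it.

**Lemma 2.** *There is an absolute constant $\kappa'$ such that, for each fixed $\ell\ge41$ and any given $w\ge2$, an $(\ell,w)$-code of size at most $\ell^{\kappa' w}$ can be computed in $O(\ell^{\kappa' w})$ time.*

**Proof.** Let $w'=\lceil\frac12\log_2w\rceil$ and $M'=\ell^{\kappa w'}$. There are $2^{O(\sqrt w\log w)}$ maps from $\{0,1\}^{w'}$ to $\{0,\dots,M'-1\}$. Each can be tested on all $2^{2\ell w'}=w^{O(1)}$ pairs of vectors. By Lemma 1, this search finds an $(\ell,w')$-code $(\phi',Z')$ in $2^{o(w)}$ time.

Cut each $w$-bit block into $g=\lceil w/w'\rceil$ pieces of $w'$ bits, padding with zeros. Let $q_1,\dots,q_g$ be the first $g$ primes above $\ell M'^2$. Since $g\le w\le M'$, Chebyshev's estimates show that they are at most $(\ell M'^2)^2$. Their product $M$ is therefore at most $\ell^{4(2\kappa+1)w}$.

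Define $\phi(\sigma)\in\{0,\dots,M-1\}$ to be congruent modulo $q_j$ to the value of $\phi'$ on the $j$-th piece of $\sigma$, for every $j$. The residue of $\sum_i\phi(u_i)\phi(v_i)$ modulo $q_j$ equals the corresponding sum for the $j$-th pieces, because that sum is below $q_j$. So we may let $Z$ consist of the integers up to $\ell M^2$ all of whose residues lie in $Z'$. Tabulating $\phi$ and $Z$ takes $(2^w+M^2)\,w^{O(1)}$ time. ∎

Next comes the lookup table. We identify a block with the integer that it represents in binary.

**Lemma 3.** *Suppose we are given $A,B,C\subseteq\{0,1\}^{\ell w}$ and an $(\ell,w)$-code $(\phi,Z)$ of size $M$. Let $D=\ell^2+5\ell$. We can write down a set $F$ of $O(\ell^216^w+|C||Z|)$ affine functions on $\mathbb R^D$, and affine functions $h_a$ for $a\in A$ and $g_b$ for $b\in B$, with the following properties. All coefficients are integers of absolute value at most $L=(\ell M2^w)^{O(1)}$, and:*

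1. *If $(a,b)$ is covered, no $q\in\mathbb R^D$ satisfies $h_a(q)\ge0$, $g_b(q)\ge0$, and $f(q)\le0$ for all $f\in F$.*
2. *If $(a,b)$ is not covered, some $q\in[-L,L]^D$ satisfies $h_a(q)=g_b(q)=0$ and $f(q)\le0$ for all $f\in F$. Moreover, $h_{a'}(q)\le-1$ for $a'\ne a$, and $g_{b'}(q)\le-1$ for $b'\ne b$.*

**Proof.** The variables are $x_i,\bar x_i,y_i,\bar y_i,t_i$ and $t_{ij}$, for $1\le i,j\le\ell$. For blocks $\sigma,\tau$ define the affine functions
$$X_i(\sigma)=\bar x_i-2\sigma x_i+\sigma^2,\qquad Y_i(\tau)=\bar y_i-2\tau y_i+\tau^2,\qquad E_i(\sigma,\tau)=X_i(\sigma)+Y_i(\tau).$$
The set $F$ expresses the following constraints, for all indices $i,j$, all blocks $\sigma,\tau,\sigma',\tau'$, all $c\in C$ and all $e\in Z$:
$$X_i(\sigma)\ge0,\qquad Y_i(\tau)\ge0,\tag{1}$$
$$|t_i-\phi(\sigma\wedge\tau)|\le M\,E_i(\sigma,\tau),\tag{2}$$
$$|t_{ij}-\phi(\sigma\wedge\tau)\,\phi(\sigma'\wedge\tau')|\le M^2\big(E_i(\sigma,\tau)+E_j(\sigma',\tau')\big),\tag{3}$$
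$$\sum_{i,j}\phi(c_i)\phi(c_j)\,t_{ij}-2e\sum_i\phi(c_i)\,t_i+e^2\ge1.\tag{4}$$
Each absolute value stands for two linear inequalities. Finally, let $h_a=-\sum_iX_i(a_i)$ and $g_b=-\sum_iY_i(b_i)$.

Suppose that a point satisfies all constraints and has $h_a\ge0$ and $g_b\ge0$. By (1), $E_i(a_i,b_i)=0$ for every $i$. Then (2) and (3) force $t_i=\phi(a_i\wedge b_i)$ and $t_{ij}=t_it_j$. So (4) reads
$$\Big(\sum_i\phi(a_i\wedge b_i)\,\phi(c_i)-e\Big)^2\ge1 .$$
By the definition of a code, this holds for all $c\in C$ and $e\in Z$ exactly when $(a,b)$ is not covered. This proves the first property.

For the second, set $x_i=a_i$, $\bar x_i=a_i^2$, $y_i=b_i$, $\bar y_i=b_i^2$, $t_i=\phi(a_i\wedge b_i)$ and $t_{ij}=t_it_j$. Then $X_i(\sigma)=(a_i-\sigma)^2$ and $Y_i(\tau)=(b_i-\tau)^2$. This gives (1) and the claims about the functions $h$ and $g$. In (2) and (3), either all the blocks agree with those of $a$ and $b$, and both sides vanish, or the right side is at least $M$ or $M^2$ respectively, and exceeds the left side. Constraint (4) holds as shown above. ∎

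We now pass from halfspaces to training points. Each constraint becomes the mirror image of the origin in a hyperplane. The blue points lie so close to the origin that their cells are almost contained in the intersection of the halfspaces.

**Lemma 4.** *Let $d=D+1$. From the functions of Lemma 3 we can write down a training set in $\mathbb R^d$ consisting of red points $r_a$ for $a\in A$, blue points $p_b$ for $b\in B$, and at most $|F|+2d+2$ other red points, such that:*

1. *If $(a,b)$ is covered, then $r_a$ and $p_b$ do not touch.*
2. *If $(a,b)$ is not covered, then $r_a$ and $p_b$ share a wall.*

*The coordinates are rationals of $O(d\log(dL))$ bits.*

**Proof.** Assume $L\ge2$, and set
$$\eta=\frac1{4\,d!\,L^d},\qquad U=10dL^2,\qquad \mu=\frac{\eta}{10LU},\qquad\theta=\frac{\mu\eta}{10U^4}.$$

First note that an infeasible system of Lemma 3 stays infeasible when every inequality is relaxed by $2\eta$. Indeed, by Farkas' lemma and Cramer's rule, at most $d$ of its inequalities combine to an inequality $c_0\le0$ in which $c_0$ is a positive integer, using nonnegative integer multipliers of size at most $D!\,L^D$. The relaxation raises the right side by at most $2\eta\,d!\,L^D<1$.

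Write points of $\mathbb R^d$ as $z=(q,s)$ with $s\in\mathbb R$. For an affine function $f$ on $\mathbb R^D$, let $\tilde f$ be the linear form with $\tilde f(q,1)=f(q)$. We identify linear forms with vectors. Let $V$ consist of the forms
$$s,\qquad \pm\frac{z_j}{2L}\ \ (1\le j\le d),\qquad v_f=s+\tilde f-\eta s\ \ (f\in F),\qquad v_a=s+\mu(\tilde h_a+\eta s)\ \ (a\in A).$$
They are nonzero and have length at most $U$. The red points are the origin and the points $v^*=2v/|v|^2$ for $v\in V$, and we put $r_a=v_a^*$. The blue points are $p_b=\theta(\tilde g_b+\eta s)$. Comparing last coordinates shows that no $v_a$ equals a form of another kind. Also $0<|p_b|\le\theta U<|v^*|$, so no blue point equals a red one.

For $v\in V$ we have
$$|z-v^*|^2-|z|^2=\frac4{|v|^2}\big(1-v(z)\big).\tag{5}$$
Since $|z-p_b|^2-|z|^2\ge-2\theta U|z|$, it follows that
$$|z-v^*|\ge|z-p_b|\quad\Longrightarrow\quad v(z)\le1+\theta U^3|z|.\tag{6}$$

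*First property.* Suppose that $r_a$ and $p_b$ touch at $z=(q,s)$. Then (6) applies to every $v\in V$. The forms $\pm z_j/(2L)$ give $\|z\|_\infty\le2L+\frac12\|z\|_\infty$. So $\|z\|_\infty\le4L$ and $|z|\le U$, and hence
$$v(z)\le1+\mu\eta/10\qquad\text{for all }v\in V.\tag{7}$$
Both $r_a$ and $p_b$ are at least as close to $z$ as the origin is. Therefore $v_a(z)\ge1$ and $\tilde g_b(z)+\eta s\ge0$. Combining $v_a(z)\ge1$ with (7) for the form $s$, we get
$$-\mu\eta/10\ \le\ 1-s\ \le\ \mu\big(\tilde h_a(z)+\eta s\big)\ \le\ \mu U=\frac{\eta}{10L}.$$

In particular $s\le1.1$, so $\tilde h_a(z)\ge-1.2\eta$ and $\tilde g_b(z)\ge-1.1\eta$. By (7), we also have $\tilde f(z)\le\eta s+(1-s)+\mu\eta/10\le1.3\eta$ for every $f\in F$. Replacing $s$ by 1 changes each of these values by at most $L|1-s|\le\eta/10$. Thus $q$ satisfies the system of $(a,b)$ relaxed by $2\eta$, and so $(a,b)$ is not covered.

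*Second property.* Take $q$ from Lemma 3, and consider the segment of points $z=(q,s)$ with $1-2\mu\eta\le s\le1-\mu\eta/2$. Along it we have $0.9\eta\le\eta s\le\eta$, and each of the forms $\tilde f$, $\tilde g_{b'}$, $\tilde h_{a'}$ is within $\eta/10$ of its value at $(q,1)$.

It follows that $v(z)<1$ for all $v\in V\setminus\{v_a\}$, and that $\langle p_{b'},z\rangle<0$ for $b'\ne b$. The corresponding training points are therefore strictly farther from $z$ than the origin is. The origin in turn is strictly farther than $p_b$, because
$$|z-p_b|^2-|z|^2\le\theta(\theta U^2-1.6\eta)<0.$$

It remains to compare $r_a$ with $p_b$. Along the segment, $v_a(z)-s$ lies between $0.8\mu\eta$ and $1.1\mu\eta$. At the lower end $v_a(z)<1$, so $r_a$ is farther than $p_b$. At the upper end $v_a(z)\ge1+0.3\mu\eta$, so $r_a$ is closer than $p_b$ by (6). Some point in between is equidistant from both, and strictly farther from every other training point. ∎

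The last lemma works in three dimensions. The blue cells are thin horizontal slices, and we think of their height as time. For each index $i$, the slice has a corner that is cut off by a short edge. This edge is a window that slides along a row of red cells as time varies.

**Lemma 5.** *Let $W\ge N$. For $1\le i,j\le N$, let $V_i$ and $E_j$ be sets of at most $N$ integers in $[0,W]$, and let $o_{ij}$ be an integer in $[0,W]$. We can write down a two-class training set of at most $8N^2$ points in $\mathbb R^3$, with rational coordinates of $O(\log W)$ bits, that has a designated point for each $i$ and each $v\in V_i$. This point is a border point if and only if $v=e+o_{ij}$ for some $j$ and some $e\in E_j$.*

**Proof.** Let $\Gamma=4000W^3$ and $\delta=\Gamma^{-4}$. Let $r$ be a sufficiently large fixed power of $\Gamma$. For each $j$ and each $e\in E_j$, define the *time*
$$t=\Gamma j+\frac{e}{10W}.$$
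Place a blue point at $(0,0,rt)$ and red points at $(0,0,rt\pm2)$. The cell of this blue point lies in the slab $|z-rt|\le1$. All remaining points are red, and they form $N$ groups.

*The points available to group $i$.* Let $s=4i$. For $\tau\in[-1,1]$ put
$$\sigma=s+\tau,\qquad\rho=\sigma^2-\tau^2=s(s+2\tau),\qquad\psi(\tau)=\frac{1+\sigma^2}{4\rho}.$$
Then $\frac14\le\psi(\tau)\le1$, and a direct calculation gives
$$\Psi(\tau):=\psi(\tau)-\psi(0)-\tau\psi'(0)=\frac{(s^2+4)\,\tau^2}{4s^3(s+2\tau)},\qquad\text{so}\qquad\frac{\tau^2}{100W^2}\le\Psi(\tau)\le\tau^2 .$$
Suppose we are given $\tau$ and a polynomial $Q(t)=\Psi(\tau)t^2+Q_1t+Q_0$ with coefficients of absolute value $\Gamma^{O(1)}$. Let $t_0=-Q_1/(2\psi(\tau))$ and $\gamma=Q_0-\psi(\tau)t_0^2$. The point *of type $(\tau,Q)$* is
$$(\sigma y_0,\ y_0,\ rt_0),\qquad\text{where }y_0=\frac{2(r^2\rho+\gamma)}{1+\sigma^2}>0 .$$

Fix a blue point with time $t$, and a query $(x,y,rt+\omega)$ with $|\omega|\le1$. Expanding the squared distances shows that the blue point is at least as close to the query as the point of type $(\tau,Q)$ exactly when
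$$\sigma x+y\ \le\ r^2\rho+\gamma+\frac{(1+\sigma^2)\big(r^2(t-t_0)^2+2\omega r(t-t_0)\big)}{4(r^2\rho+\gamma)}.\tag{8}$$
The fraction differs from $\psi(\tau)(t-t_0)^2$ by at most $\Gamma^{O(1)}/r$, which is at most $\delta/200$ by the choice of $r$. For this group and this time, introduce coordinates $(\xi,\zeta)$ by
$$x=2r^2s+\psi'(0)t^2+\xi,\qquad sx+y=r^2s^2+\psi(0)t^2+\zeta .$$
Up to an additive error of at most $\delta/200$ on the right side, (8) becomes
$$\zeta+\tau\xi\le Q(t).\tag{9}$$

*The points of group $i$.* For each integer $v$ within distance 1 of $V_i$, add a *floor* point of type
$$\tau=2\delta v,\qquad Q(t)=\Psi(\tau)t^2+\delta v^2.$$
The designated points are the floors with $v\in V_i$. We have $|v|\le2W$ and $t\le2\Gamma W$, so $\Psi(\tau)t^2\le\delta/200$. Up to an error of $\delta/100$, the inequality of floor $v$ is therefore
$$\zeta\le\delta\big((v-\xi)^2-\xi^2\big).\tag{10}$$

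For each $j$, add two *shutter* points of types
$$\tau=\pm1,\qquad Q(t)=\Psi(\pm1)(t-\Gamma j)^2\pm\big(10W(t-\Gamma j)+o_{ij}\big)+\tfrac14 .$$
At the time $t=\Gamma j+e/(10W)$ the quadratic term is at most $0.01$. Up to an error of $0.02$, the inequalities of these two shutters are
$$\zeta\pm(\xi-e-o_{ij})\le\tfrac14 .\tag{11}$$
For a shutter with index $j'\ne j$, the distance $u=|t-\Gamma j'|$ is at least $2000W^3$. Its polynomial then satisfies
$$Q(t)\ge\frac{u^2}{100W^2}-10Wu-W>10W.\tag{12}$$
In total there are at most $3N^2$ points on the axis, $3N^2$ floors and $2N^2$ shutters.

*Correctness.* Suppose that the floor $v\in V_i$ touches the blue point defined by $j$ and $e$. At the query where they touch, (10) is tight for $v$ and holds for $v\pm1$. Hence $|\xi-v|\le0.51$ and $|\zeta|\le0.01$. Then (11) gives $|\xi-e-o_{ij}|\le0.28$. The integers $v$ and $e+o_{ij}$ differ by less than 1, so they are equal.

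Conversely, suppose that $v=e+o_{ij}$. Take the query with $\omega=0$ and $\xi=v$ that is equidistant from floor $v$ and the blue point defined by $j$ and $e$. It has $|\zeta|\le0.01$. By (10), (11) and (12), every other point of group $i$ is strictly farther from it. So is every other point on the axis.

Finally, consider a point of another group, with parameters $\sigma$ and $\rho$. Here $|\sigma-s|\ge3$ and $\rho\ge\sigma^2-1$. The query has $(x,y)=r^2(2s,-s^2)$ up to an additive $\Gamma^{O(1)}$ that does not depend on $r$. Moreover,
$$2s\sigma-s^2=\sigma^2-(\sigma-s)^2\le\rho-8 .$$
So (8) holds for this point with slack at least $8r^2-\Gamma^{O(1)}>0$. Thus floor $v$ shares a wall with a blue point. ∎

We can now prove the main result.

**Theorem 6.** *Let $0<\alpha\le1$ and assume $H_\alpha$. For every $\varepsilon>0$ there is a fixed dimension $d$ such that no algorithm for finding border points in $\mathbb R^d$ runs in $O(n^{1+2\alpha-\varepsilon})$ time on all training sets with at most $n$ points and at most $n^\alpha$ border points. This holds for two classes and rational coordinates of $O(\log n)$ bits. In particular, $H_1$ rules out an $O(nk^{2-\varepsilon})$ bound that holds in every fixed dimension.*

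**Proof.** We may assume $\varepsilon\le\alpha$. Take $\lambda$ from $H_\alpha$ for $\varepsilon/2$, and let $\beta=\alpha\varepsilon/6$. Pad the vectors with zeros and cut them into $\ell$ blocks of $w=\lceil\lambda\log N/\ell\rceil$ bits. Since $(\log\ell)/\ell\to0$, we can fix $\ell$ so large that $16^w$ and $\ell^{2\kappa' w}$ are both $O(N^\beta)$. Then Lemma 2 takes $O(N^\beta)$ time, and $|Z|=O(N^\beta)$.

Lemmas 3 and 4 produce, in $\tilde O(N^{1+\beta})$ time, a training set in the fixed dimension $d=\ell^2+5\ell+1$. Its coordinates have $O(\log N)$ bits. It consists of at most $N$ points $r_a$ and $O(N^{\alpha+\beta})$ other points. Every pair is covered if and only if no $r_a$ is a border point, and in that case $k=O(N^{\alpha+\beta})$.

Let $n$ be a sufficiently large constant times $N^{1+\beta/\alpha}$. The training set has at most $n$ points, and if every pair is covered then $k\le n^\alpha$. Suppose that an algorithm with the stated running time exists. Run it until its time bound for this $n$ expires, and answer yes exactly when it finishes without reporting any $r_a$. This solves $\forall\forall\exists$-OV in
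$$O\big(N^{(1+\beta/\alpha)(1+2\alpha-\varepsilon)}\big)+\tilde O(N^{1+\beta})=O\big(N^{1+2\alpha-\varepsilon/2}\big)$$
time, which contradicts $H_\alpha$. ∎

Small values of $\alpha$ also exclude algorithms that spend extra time on the border points alone. For example, $H_{1/100}$ rules out a bound of $O(nk^{2-\varepsilon}+k^{100})$ in all fixed dimensions. When the dimension is part of the input, the original hypothesis of [5] is enough.

**Theorem 7.** *Assume the $\forall\forall\exists$-OV hypothesis of Bringmann and Chaudhury. For every $\varepsilon>0$, no algorithm finds the border points of two-class training sets in time $n^{3-\varepsilon}$ times a polynomial in the dimension and in the bit length of the coordinates.*

**Proof.** The identity map on $\{0,1\}$, with $Z=\{0\}$, is an $(m,1)$-code of size 2. With this code, Lemmas 3 and 4 turn sets of size $N$ into $O(N+m^2)$ points in dimension $O(m^2)$, with coordinates of $m^{O(1)}$ bits. An algorithm as in the statement would solve $\forall\forall\exists$-OV in $N^{3-\varepsilon}m^{O(1)}$ time. ∎

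There is an obstacle to basing Theorem 6 on SETH. In fixed dimension, the set of border points can be verified nondeterministically in $\tilde O(n^2)$ time. A border point is certified by one query point, which is checked in $\tilde O(n)$ time. A pair that does not touch is certified by at most $d+1$ other points, by Helly's theorem. By [6], a deterministic fine-grained reduction from satisfiability that proved an $n^{2+\varepsilon}$ lower bound would therefore refute the nondeterministic version of SETH.

SETH does suffice if we also want to know which border points face each other. These pairs can be listed in $O(nk^2)$ time, by first finding the border points and then solving one linear program of size $k$ for each pair.

**Theorem 8.** *Assume SETH. For every $\varepsilon>0$ there is a fixed dimension $d$ in which the pairs of points of different classes that share a wall cannot be listed in $O(n^{3-\varepsilon})$ time. In particular, the Delaunay graph of $n$ points in $\mathbb R^d$ cannot be computed in this time.*

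**Proof.** We may assume $\varepsilon\le1$. Take $\lambda$ such that 3-OV has no $O(N^{3-\varepsilon/2})$-time algorithm, and build the training set of Theorem 6 with $\alpha=1$. It has $O(N^{1+\varepsilon/6})$ points. By Lemma 4, some pair is covered exactly when fewer than $|A||B|$ of the pairs $(r_a,p_b)$ share a wall. Listing the walls in $O(n^{3-\varepsilon})$ time would therefore solve 3-OV in $O(N^{3-\varepsilon/2})$ time. ∎

**Theorem 9.** *Suppose that the border points of any two-class training set of at most $n$ points in $\mathbb R^3$, with rational coordinates of $O(\log n)$ bits, can be found in time $T(n)\ge n$. Then APSP on $N$ vertices with polynomially bounded nonnegative integer weights can be solved in $\tilde O(T(8N^2))$ time.*

**Proof.** By repeated squaring, it suffices to compute the min-plus product $(G*H)_{il}=\min_j(G_{ij}+H_{jl})$ of two $N\times N$ integer matrices with entries in $[0,W_0]$, where $W_0=N^{O(1)}$.

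Let $J$ be an integer matrix with entries in $[0,2W_0+2]$, and let $W_1=2W_0+3$. Apply Lemma 5 with
$$V_i=\{lW_1+J_{il}:1\le l\le N\},\qquad E_j=\{lW_1+H_{jl}:1\le l\le N\},\qquad o_{ij}=G_{ij}.$$
Both $J_{il}$ and $G_{ij}+H_{jl'}$ lie in $[0,W_1)$. So the designated point of $lW_1+J_{il}$ in group $i$ is a border point exactly when $J_{il}=G_{ij}+H_{jl}$ for some $j$. One computation of border points performs this test for all $(i,l)$.

Now compute $J'=\lfloor G/2\rfloor*\lfloor H/2\rfloor$ recursively. Each entry of $G*H$ is the smallest of $2J'_{il}$, $2J'_{il}+1$ and $2J'_{il}+2$ that passes the test. The recursion has $O(\log N)$ levels, with three tests on each. ∎

An $O(n^{3/2-\varepsilon})$-time algorithm in $\mathbb R^3$ would thus solve APSP in $\tilde O(N^{3-2\varepsilon})$ time. Alman and Vassilevska Williams [2] recently showed that APSP can be solved in truly subcubic time, so Theorem 9 does not exclude an exponent slightly below $3/2$. An extension of the planar $O(n\log k)$ bound to $\mathbb R^3$, however, would solve APSP, and with it Boolean matrix multiplication, in $\tilde O(N^2)$ time.
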